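\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rem}{rem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem*{exone}{Example 1 (cont.)}
\newtheorem*{extwo}{Example 2 (cont.)}

\title{A short proof of effective algebraicity for systems of\\ functional equations with one catalytic variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Notarantonio and Yurkevich proved constructively that systems of $n$ discrete differential equations of order $k$ in one catalytic variable have algebraic solutions. We give a short proof that needs no deformation of the equations. Weierstrass division and a first-order Taylor expansion turn any such system into $nk(n+2)$ ordinary polynomial equations whose Jacobian matrix is unitriangular at $t=0$. The argument works over every field and improves the bound on the algebraicity degree.

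\medskip
\noindent\textbf{Keywords:} catalytic variables, algebraic power series, Weierstrass division, degree bounds
\end{abstract}

\section{Introduction}

Recursive decompositions of maps and lattice paths often keep track of an auxiliary statistic, marked by a ``catalytic'' variable $u$. The resulting equations involve a series $F\in\K[u][[t]]$ together with its divided differences
\[
\Delta_aF:=\frac{F(t,u)-F(t,a)}{u-a},\qquad \Delta_a^2F,\qquad\dots
\]
at a point $a\in\K$, and are known as discrete differential equations (DDEs). Bousquet-M\'elou and Jehanne~\cite{BMJ} showed that a single DDE of fixed-point type has an algebraic solution. Notarantonio and Yurkevich~\cite{NY23,NY25} extended their method to systems.

The purpose of this paper is to give a much shorter proof of the latter result, which we now state. It is proved in~\cite[Theorem~1]{NY23} in characteristic $0$. For us, $\K$ is an arbitrary field.

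\begin{thm}\label{thm:main}
Fix $n,k\ge1$, a point $a\in\K$, and polynomials $f_i\in\K[u]$ and $Q_i\in\K[y_1,\dots,y_{n(k+1)},t,u]$ for $1\le i\le n$. Write $\nabla^kF:=(F,\Delta_aF,\dots,\Delta_a^kF)$. There is exactly one vector $(F_1,\dots,F_n)\in\K[u][[t]]^n$ such that
\begin{equation}\label{eq:system}
F_i=f_i(u)+t\,Q_i(\nabla^kF_1,\dots,\nabla^kF_n,t,u)\qquad(1\le i\le n),
\end{equation}
and each $F_i$ is algebraic over $\K(t,u)$.
\end{thm}

The proofs in~\cite{BMJ,NY23,NY25} evaluate the equations at the roots in $u$ of a Jacobian determinant. They need $nk$ distinct roots, so the system is first deformed. The roots are then expanded as Puiseux series, and the equations are duplicated once for each root. Finally, a large Jacobian matrix is shown to be invertible by tracking valuations, which is the hardest step.

We never look at individual roots. We take the monic polynomial $W$ of degree $nk$ that collects them with their multiplicities, and replace $F=(F_1,\dots,F_n)$ by its remainder $H$ modulo $(u-a)^kW$. Taylor's formula gives two congruences that involve only $W$ and $H$ (Lemma~\ref{lem:key}). These are polynomial equations for the finitely many coefficients of $W$ and $H$, and one sees that they are nondegenerate by setting $t=0$ (Lemma~\ref{lem:finite}). The only result quoted without proof is the textbook Jacobian criterion.

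The construction is explicit. With B\'ezout's inequality it also gives the quantitative result~\cite[Theorem~2]{NY23}, in a stronger form.

\begin{thm}\label{thm:bounds}
Suppose that all $f_i$ and $Q_i$ have total degree at most $\delta$, where $\delta\ge1$. Then
\[
[\K(t,u,F_1,\dots,F_n):\K(t,u)]\;\le\;\delta^n\bigl(n(n+1)k\delta\bigr)^{nk(n+2)}.
\]
If $\K$ is effective, the minimal polynomial of each $F_i(t,a)$ can be computed with $(2nk\delta)^{O(n^2k)}$ operations in $\K$.
\end{thm}

The degree bound in~\cite{NY23} is $(2nk\delta)^{2n^3k^2+2n}/(nk)!^{nk}$. Ours is never larger, and its exponent is of order $n^2k$ instead of $n^3k^2$.

To our knowledge, \cite{NY23} and its full version~\cite{NY25} contain the only previous elementary proof of Theorem~\ref{thm:main} for general $n$. The theorem also follows from nested Artin approximation~\cite{Popescu} (see~\cite[Theorem~16]{BBDP}), a deep result that we do not use. Linear systems were solved in~\cite{ABBG,BK}. For $n=k=1$, Drmota, Noy and Yu~\cite[Proposition~2]{DNY} rewrote the equations of~\cite{BMJ} as a fixed-point system in three unknowns, and Duchi and Schaeffer~\cite{DS} gave a combinatorial proof of algebraicity. Our finite system extends that of~\cite{DNY} to all $n$ and $k$.

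Several ingredients are borrowed. The determinant that we use as a kernel is, up to normalization, that of~\cite{NY23}. Dividing by the square of the Weierstrass polynomial of a Jacobian determinant, and treating coefficients of remainders as new unknowns, comes from Artin's proofs of his approximation theorems~\cite{Artin68,Artin69}. Multiplication by the adjugate matrix is familiar from those proofs and from Tougeron's implicit function theorem~\cite{Tougeron}. Power series division has been applied to linear recurrences in~\cite{HK,DP}. What we add is the observation that for~\eqref{eq:system}, with the right truncation, these devices produce a square system with Jacobian determinant $1+O(t)$. No approximation or lifting argument is then needed.

Two examples, both with $a=0$ and $\Delta:=\Delta_0$, will accompany the text.

\begin{ex}\label{ex:maps}
After a change of the catalytic variable, bipartite planar maps are counted by the solution of $F=1+t(1+u)(F^2+\Delta F)$; see~\cite[Section~2.2]{DNY}.
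\end{ex}

\begin{ex}\label{ex:double}
For the system
\[
F_1=1+t(uF_1+\Delta F_1),\qquad F_2=t(uF_2+\Delta F_2+F_1^2),
\]
the kernel determinant is a perfect square. The two distinct roots required by the duplication method do not exist, but our construction applies unchanged.
\end{ex}

Section~\ref{sec:first} presents the idea for one equation of order one. Section~\ref{sec:proofs}, which can be read on its own, proves both theorems. Section~\ref{sec:summary} summarizes the method and lists some questions.

\section{The case of one equation of first order}\label{sec:first}

Let $n=k=1$ and $a=0$, and write $\partial_0Q$, $\partial_1Q$ for the derivatives of $Q=Q_1$ in its first two arguments. Put
\[
E(X):=X-f-t\,Q(X,\Delta X,t,u),\qquad
J(X):=u-t\,(u\,\partial_0Q+\partial_1Q)(X,\Delta X,t,u).
\]
The DDE is $E(F)=0$. As $J(F)\equiv u \bmod t$, the series $J(F)$ has one root $u=U\in t\K[[t]]$. Divide $F$ by $u(u-U)$:
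\[
F=H+u(u-U)R,\qquad H=h_0+h_1u,\qquad h_0,h_1\in\K[[t]].
\]
Then $\Delta F=\Delta H+(u-U)R$. So $J(H)$ also vanishes at $U$, and Taylor's formula gives
\[
0=E(F)\equiv E(H)+(u-U)J(H)R\equiv E(H)\mod (u-U)^2 .
\]
The unknown series $R$ has dropped out: $U$ is a root of the polynomial $J(H)$ and a multiple root of the polynomial $E(H)$. With $V:=h_0+h_1U$, these three conditions read
\begin{equation}\label{eq:three}
U=t(U\partial_0Q+\partial_1Q),\qquad V=f(U)+tQ,\qquad h_1=f'(U)+t(h_1\partial_0Q+\partial_uQ),
\end{equation}
where $Q$ and its derivatives are evaluated at $(V,h_1,t,U)$. This is the system of~\cite{DNY}. Its Jacobian matrix with respect to $(U,V,h_1)$ is unitriangular at $t=0$. Hence $U$, $V$, $h_1$ and $F(t,0)=V-h_1U$ are algebraic.

\begin{exone}
Here~\eqref{eq:three} becomes
\[
U=t(1+U)(1+2UV),\quad V=1+t(1+U)(V^2+h_1),\quad h_1=t\bigl(V^2+h_1+2(1+U)Vh_1\bigr).
\]
Iteration gives $U=t+3t^2+\cdots$, $h_1=t+5t^2+\cdots$ and $V=1+t+4t^2+20t^3+\cdots$. We recover $F(t,0)=1+t+3t^2+12t^3+\cdots$.
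\end{exone}

In the general case, $u-U$ is replaced by a polynomial of degree $nk$, and $J$ becomes a matrix, so we multiply by its adjugate to remove $R$.

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:bounds}}\label{sec:proofs}

We begin with Theorem~\ref{thm:main}. Translating $u$, we may take $a=0$; this does not increase any degree. Set $\Delta:=\Delta_0$, $N:=nk$ and $A:=\K[u][[t]]$, a subring of the field $\K(u)((t))$. The coefficient of $t^j$ on the right of~\eqref{eq:system} depends only on the coefficients of $t^0,\dots,t^{j-1}$ in the $F_i$. Hence there is a unique solution $F\in A^n$.

We use two classical facts. The first is Weierstrass division and preparation, whose proof in $A$ is very short.

\begin{lem}\label{lem:division}
Let $d\in A$ satisfy $d\equiv u^e\bmod t$.
\begin{enumerate}
\item[(a)] Every $g\in A$ can be written uniquely as $g=dq+r$, with $q\in A$ and with $r\in\K[[t]][u]$ of degree less than $e$ in $u$.
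\item[(b)] There is a monic $W\in\K[[t]][u]$ of degree $e$ with $W\equiv u^e\bmod t$ and $d\in WA$.
\end{enumerate}
\end{lem}

\begin{proof}
Let a subscript $j$ denote the coefficient of $t^j$. The identity $g=dq+r$ says that
\[
u^eq_j+r_j=g_j-(d_1q_{j-1}+\dots+d_jq_0)\qquad(j\ge0).
\]
This determines recursively the polynomials $q_j$ and $r_j$ with $\deg r_j<e$, proving (a). For $g=u^e$ we get $q_0=1$ and $r_0=0$. Then $q$ is a unit of $A$, and $W:=u^e-r=dq$ proves (b).
\end{proof}

The second is the Jacobian criterion.

\begin{lem}[{\cite[Chapter~VIII, Proposition~5.3]{Lang}}]\label{lem:jacobian}
Let $p_1,\dots,p_m$ be polynomials in $m$ variables over a field $\LL$, and let $y$ be a common zero with coordinates in an extension field. If the Jacobian matrix of the $p_i$ is invertible at $y$, then $\LL(y)$ is a finite separable extension of $\LL$.
\end{lem}

(In characteristic $0$ the reason is this. Differentiating $p_i(y)=0$ shows that every $\LL$-derivation of $\LL(y)$ vanishes, whereas a transcendental extension has a nonzero derivation.)

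Regard $f=(f_i)$ and $Q=(Q_i)$ as column vectors. For a vector $X=(X_1,\dots,X_n)$, abbreviate $Q(\nabla^kX_1,\dots,\nabla^kX_n,t,u)$ to $Q[X]$. Let $\partial_jQ$ be the $n\times n$ Jacobian matrix of $Q$ with respect to the variables that stand for $\Delta^jX_1,\dots,\Delta^jX_n$. Define
\[
E(X):=X-f-t\,Q[X],\qquad J(X):=u^kI-t\sum_{j=0}^k u^{k-j}\,\partial_jQ[X],\qquad C(X):=\adj(J(X))\,E(X),
\]
where $\adj$ denotes the adjugate matrix. Since $J(X)\equiv u^kI \bmod t$, we have
\begin{equation}\label{eq:modt}
\det J(X)\equiv u^N\quad\text{and}\quad C(X)\equiv u^{N-k}(X-f)\mod t .
\end{equation}

By Lemma~\ref{lem:division}(b), there is a monic $W\in\K[[t]][u]$ of degree $N$ that divides $\det J(F)$ in $A$ and satisfies $W\equiv u^N\bmod t$. By Lemma~\ref{lem:division}(a) with $d=u^kW$, we can write
\begin{equation}\label{eq:split}
F=H+u^kWR,\qquad R\in A^n,\quad H\in\K[[t]][u]^n,\quad\deg_uH<N+k.
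\end{equation}
The next lemma is the main step.

\begin{lem}\label{lem:key}
In the ring $A$, we have $\det J(H)\equiv0\bmod W$ and $C(H)\equiv0\bmod W^2$.
\end{lem}

\begin{proof}
Applying $\Delta^j$ to~\eqref{eq:split} gives
\begin{equation}\label{eq:delta}
\Delta^jF=\Delta^jH+u^{k-j}WR\qquad(0\le j\le k).
\end{equation}
Thus $J(H)\equiv J(F)\bmod W$, which proves the first congruence. By~\eqref{eq:delta} and Taylor's formula for the polynomials $Q_i$,
\[
0=E(F)\equiv E(H)+W\,J(H)R\mod W^2 .
\]
Multiplying on the left by $\adj J(H)$ yields $C(H)\equiv-W\det(J(H))\,R\equiv0\bmod W^2$.
\end{proof}

We now read these congruences as equations for the coefficients of $W$ and $H$. Introduce $m:=N+n(N+k)=nk(n+2)$ indeterminates $\bw=(\bw_j)$ and $\bh=(\bh_{i,j})$, and put
\[
\bW:=u^N+\sum_{j=0}^{N-1}\bw_ju^j,\qquad \bH_i:=\sum_{j=0}^{N+k-1}\bh_{i,j}u^j\quad(1\le i\le n).
\]
Let $(w,h)\in\K[[t]]^m$ be the point at which $(\bW,\bH)$ specializes to $(W,H)$. The definitions of $E$, $J$, $C$ and the congruences~\eqref{eq:modt} make sense for $X=\bH$, in the ring $\K[t,\bw,\bh][u]$. Write $\rem$ for the remainder of Euclidean division in $u$, and $[u^j]$ for coefficient extraction. Let $\mathcal S\subset\K[t,\bw,\bh]$ consist of the $m$ polynomials
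\begin{equation}\label{eq:finite}
\begin{aligned}
S_j&:=-[u^j]\rem\bigl(\det J(\bH),\bW\bigr) &&(0\le j<N),\\
S_{i,j}&:=[u^{N-k+j}]\rem\bigl(C_i(\bH),\bW^2\bigr) &&(1\le i\le n,\ 0\le j<N+k).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:finite}
The polynomials in $\mathcal S$ vanish at $(w,h)$. There are $\varphi_{i,j}\in\K[\bw]$ such that
\[
S_j\equiv\bw_j\quad\text{and}\quad S_{i,j}\equiv\bh_{i,j}-\varphi_{i,j}(\bw)\mod t .
\]
In particular, the Jacobian determinant of $\mathcal S$ with respect to $(\bw,\bh)$ is $1$ modulo $t$.
\end{lem}

\begin{proof}
Division by a monic polynomial commutes with specialization of the coefficients. By the uniqueness in Lemma~\ref{lem:division}(a), a polynomial in $\K[[t]][u]$ that is divisible in $A$ by $W$, or by $W^2$, has Euclidean remainder zero. So the first claim follows from Lemma~\ref{lem:key}.

Now set $t=0$ and use~\eqref{eq:modt}. The first remainder in~\eqref{eq:finite} becomes $\rem(u^N,\bW)=-\sum_j\bw_ju^j$. Since $u^{N-k}\bH_i$ has degree less than $2N$ in $u$, the second becomes
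\[
u^{N-k}\bH_i-\rem(u^{N-k}f_i,\bW^2),
\]
whose last term involves only $u$ and $\bw$. Extracting coefficients gives the stated congruences. They show that the Jacobian matrix is unitriangular modulo $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:finite} and~\ref{lem:jacobian}, the series $w_j$ and $h_{i,j}$ are algebraic over $\K(t)$. Hence $\LL:=\K(t,u,w,h)$ is finite over $\K(t,u)$. Substituting~\eqref{eq:delta} into $E(F)=0$ gives $n$ polynomial equations over $\LL$ for the $n$ components of $R$. Their Jacobian matrix at $R$ is $WJ(F)$, which is invertible because $W\ne0$ and $\det J(F)\equiv u^N\bmod t$. By Lemma~\ref{lem:jacobian}, $\LL(R)$ is finite over $\LL$. This field contains the components of $F=H+u^kWR$.
\end{proof}

For Theorem~\ref{thm:bounds} we use two standard facts about degrees over an algebraically closed field~\cite{Heintz}. First, if $m$ polynomials have degree at most $\rho\ge1$, then the degrees of the irreducible components of their zero set add up to at most $\rho^m$ (B\'ezout's inequality). Second, the closure of a linear projection of a variety has degree at most that of the variety.

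\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
\emph{Degrees of the equations.} Put $s:=N+k$ and $\rho:=ns\delta=n(n+1)k\delta$. We count total degrees in $(u,\bw,\bh)$. Each $\Delta^j\bH_i$ has degree at most $s$. So the entries of $E(\bH)$ have degree at most $s\delta$, and those of $J(\bH)$ at most $k+s(\delta-1)<s\delta$. Counting $t$ as well raises these two bounds by one. Therefore $\det J(\bH)$ and the $C_i(\bH)$ have degree at most $\rho$, or $\rho+1$ if $t$ is counted. The total degree of $\bW$ equals its degree in $u$, so division by $\bW$ or $\bW^2$ does not increase total degrees. The same bounds thus hold for $\mathcal S$.

\emph{The algebraicity degree.} In Lemma~\ref{lem:jacobian}, the $[\LL(y):\LL]$ conjugates of $y$ are distinct nonsingular zeros of the $p_i$. They are isolated, so B\'ezout's inequality bounds their number. Applied to the two uses of that lemma above, this gives
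\[
[\LL:\K(t,u)]\le[\K(t,w,h):\K(t)]\le\rho^m,\qquad [\LL(R):\LL]\le\delta^n .
\]
The product of these is the stated bound.

\emph{The algorithm.} Let $z:=F_i(t,0)=h_{i,0}$, let $M_0\in\K[t,Z]$ be its minimal polynomial, normalized to be irreducible, and put $D:=(\rho+1)^m=(2nk\delta)^{O(n^2k)}$. The polynomials over $\overline\K$ that vanish at $(t,w,h)$ define an irreducible curve in $\overline\K^{\,m+1}$. It lies in the zero set of $\mathcal S$, and it is a component of that set because the Jacobian determinant does not vanish identically on it. So this curve and its projection to the $(t,\bh_{i,0})$-plane have degree at most $D$. Hence some nonzero polynomial over $\overline\K$ of total degree at most $D$ vanishes at $(t,z)$. Vanishing at $(t,z)$ is a system of linear conditions over $\K$ on the coefficients, so such a polynomial exists over $\K$. It follows that $M_0$ has total degree at most $D$.

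Suppose that a nonzero $M\in\K[t,Z]$ has total degree at most $D$ and satisfies $M(t,z)\equiv0\bmod t^{D^2+1}$. The resultant of $M$ and $M_0$ in $Z$ has degree at most $D^2$ and lies in the ideal $(M,M_0)$. Setting $Z=z$ shows that it is divisible by $t^{D^2+1}$. It is therefore zero, and $M_0$ divides $M$. Consequently $M_0$ is, up to a scalar, the $M$ of least total degree. Given $z\bmod t^{D^2+1}$, linear algebra finds it in $D^{O(1)}$ operations.

It remains to compute this truncation. The polynomials met in building $\mathcal S$ have at most $m+2$ variables and degree at most $\rho+1$, hence $D^{O(1)}$ monomials, and $n!\le D$. So naive arithmetic builds $\mathcal S$ in $D^{O(1)}$ operations. By Lemma~\ref{lem:finite}, the equations have the form
\[
w=t\,\Phi(t,w,h),\qquad h=\varphi(w)+t\,\Psi(t,w,h)
\]
with polynomial maps $\Phi,\varphi,\Psi$. Updating first $w$ and then $h$ gains one order in $t$. Thus $D^2+1$ rounds suffice, at a total cost of $D^{O(1)}$.
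\end{proof}

Finally, we check that our degree bound never exceeds that of~\cite{NY23}. With $B:=2N\delta$, the claim is $\delta^n\rho^{(n+2)N}N!^N\le B^{2nN^2+2n}$. We have $\delta\le B$, $N!\le B^{N-1}$ and $\rho=(n+1)B/2\le B^2$. For $n=1$ we use $\rho=B$, and comparing exponents leaves $(N-1)^2\ge0$. For $n\ge2$ it leaves $(2n-1)N^2-(2n+3)N+n\ge0$. This reads $(3N-1)(N-2)\ge0$ if $n=2$, and follows from $(2n-1)N\ge2n+3$ if $n\ge3$.

\section{Summary and future work}\label{sec:summary}

After translating $a$ to $0$, the method has three steps.
\begin{enumerate}
\item Form $E$ and $J$, a generic monic polynomial $\bW$ of degree $nk$, and a generic vector $\bH$ of polynomials of degree less than $nk+k$.
\item Reduce $\det J(\bH)$ modulo $\bW$ and $\adj(J(\bH))E(\bH)$ modulo $\bW^2$. The coefficients listed in~\eqref{eq:finite} form the system $\mathcal S$.
\item Solve $\mathcal S$ by iteration in $\K[[t]]$, and recover the minimal polynomial of $F_i(t,0)=h_{i,0}$ by linear algebra.
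\end{enumerate}
The system $\mathcal S$ has as many unknowns as the duplicated system of~\cite{NY23}, but it is built from the original equations. Multiple roots cause no trouble, because a congruence modulo $W^2$ imposes more conditions at a root of higher multiplicity.

\begin{extwo}
Put $\kappa:=u-t(1+u^2)$, and let $U\in t\K[[t]]$ be its root. Then
\[
J(H)=\begin{pmatrix}\kappa&0\\-2tuH_1&\kappa\end{pmatrix},\qquad
uE(H)=\begin{pmatrix}\kappa H_1+t\,h_{1,0}-u\\ \kappa H_2+t\,h_{2,0}-tuH_1^2\end{pmatrix},\qquad W=(u-U)^2 .
\]
By Lemma~\ref{lem:key}, $(u-U)^4$ divides both $\kappa E_1(H)$ and $2tuH_1E_1(H)+\kappa E_2(H)$. Since $\kappa$ is $u-U$ times a unit, $E_1(H)$ vanishes to order at least $3$ at $U$, and $E_2(H)$ to order at least $2$. This gives in turn $h_{1,0}=U/t$, then $H_1(U)=1/(1-2tU)$, and then $h_{2,0}=UH_1(U)^2$. As $(1-2tU)^2=1-4t^2$, we obtain
\[
F_1(t,0)=\frac Ut,\qquad F_2(t,0)=\frac{U}{1-4t^2}=t+5t^3+\cdots .
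\]
\end{extwo}

\paragraph{Future work.}
We have not addressed the following questions.
\begin{enumerate}
\item Is solving $\mathcal S$ competitive in practice with the algorithms of~\cite{NY25}? We have made no computer experiments.
\item If the $f_i$ and $Q_i$ have nonnegative coefficients, then so do the right-hand sides in~\eqref{eq:three}. In general, the remainders and determinants in~\eqref{eq:finite} introduce signs. When can a change of variables remove them?
\item Can the reduction be iterated to give useful degree bounds for several nested catalytic variables, a direction proposed in~\cite{NY23}?
\end{enumerate}

\end{document}
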